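\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\calclayout

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\mA}{{\mathbb A}}
\newcommand{\mF}{{\mathbb F}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\oL}{\overline{L}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\SL}{\operatorname{SL}}

\title{Cycle classes of multiplicity--free subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brion asked which sums of distinct Schubert classes are classes of
irreducible subvarieties of a flag variety. For Grassmannians, and for all
cominuscule flag varieties, we show that every such class is represented by
the closure of a linear subspace of the open cell, and we characterize these
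classes by two rank conditions. We also give combinatorial answers in
codimension two for every flag variety, and in dimension two for every
complete flag variety. All results hold in arbitrary characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X=G/P$ be a flag variety over an algebraically closed field $k$.
Subvarieties of $X$ will always be closed, reduced and irreducible, and a
cycle class will be called {\it realizable} if it is the class of a
subvariety. A subvariety is {\it multiplicity--free} if its class is a sum of
distinct Schubert classes. Brion \cite{Br} proved that such subvarieties are
normal and Cohen--Macaulay, and degenerate to reduced unions of Schubert
varieties. In positive characteristic they are also $F$--rational \cite{La}.
The subject of this paper is the question raised in \cite{Br}: {\it which sums
of distinct Schubert classes are realizable?}

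\smallskip

Write $X_w$ for the Schubert variety of dimension $\ell(w)$ and $X^w$ for the
opposite one, of codimension $\ell(w)$, where $w$ runs over the set $W^P$ of
minimal coset representatives. For a nonempty set $S\subseteq W^P$ of elements
of the same length, let $X_S$ be the reduced union of the $X_w$ with $w\in S$.
Fix an ample invertible sheaf $\cL$ on $X$. For a reduced closed subscheme
$Z$, let $r(Z)$ be the rank of the restriction map
$H^0(X,\cL)\to H^0(Z,\cL)$.

Our main result concerns the {\it cominuscule} flag varieties. These are the
products of Grassmannians, quadrics, Lagrangian Grassmannians, spinor
varieties and two exceptional varieties. Their open cell is a vector space
$\fn$, and a translate of each $X^w$ is the closure of a coordinate subspace
$\fn^w\subseteq\fn$.

\begin{theorem}\label{linear}
Let $X$ be cominuscule and let $S$ consist of elements of length $d$. The
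following conditions are equivalent.
\begin{enumerate}
\item[(i)] The class $[X_S]=\sum_{w\in S}[X_w]$ is realizable.
\item[(ii)] It is the class of the closure $\oL$ of a linear subspace
$L\subseteq\fn$.
\item[(iii)] There is a linear subspace $L\subseteq\fn$ such that
$\fn=L\oplus\fn^w$ for all $w\in S$, and $r(\oL)\le r(X_S)$.
\end{enumerate}
Moreover, $[\oL]=[X_S]$ for every $L$ as in {\rm (iii)}.
\end{theorem}

For the Grassmannian $\Gr(a,a+b)$, the set $S$ consists of Young diagrams with
$d$ boxes in an $a\times b$ rectangle, and the theorem reads as follows.
{\it The class $\sum_{\lambda\in S}[X_\lambda]$ is realizable if and only if
there is an $a\times b$ matrix $A$ of linear forms in $d$ variables such that:}
\begin{enumerate}
\item[(a)] {\it for each $\lambda\in S$, the entries of $A$ in the boxes of
$\lambda$ are linearly independent;}
\item[(b)] {\it the minors of $A$ of all sizes, including the empty minor $1$,
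span a space of dimension at most the number of diagrams contained in some
member of $S$.}
\end{enumerate}

The answer has to involve linear algebra over $k$. Indeed, we deduce that
every matroid on $n$ elements gives a class in $\Gr(n,2n)$ which is realizable
exactly when the matroid is representable over $k$. In codimension two and in
dimension two, however, there are answers that do not depend on $k$, and these
need no cominuscule hypothesis. Let $s_i$ denote the simple reflections.

\begin{theorem}\label{codim}
Let $X$ be any flag variety and let $S$ consist of elements of length $2$. For
each node $j$ of the Dynkin diagram, put $N(j)=\{i~\vert~s_is_j\in S\}$. Then
$\sum_{w\in S}[X^w]$ is realizable if and only if, for any two nodes $j,l$
with $N(j)$ and $N(l)$ nonempty, either $l\in N(j)$ or $N(l)=N(j)$.
\end{theorem}

\begin{theorem}\label{surface}
Let $X=G/B$ be a complete flag variety and let $S$ consist of elements of
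length $2$. Then $\sum_{w\in S}[X_w]$ is realizable if and only if the
quadratic form $D\mapsto D^2\cdot[X_S]$ on real divisor classes has exactly
one positive eigenvalue.
\end{theorem}

No criterion independent of $k$ can exist in dimension three or in codimension
three: the Fano matroid and its dual give such classes in $(\mP^1)^7$ that are
realizable only in characteristic $2$.

\smallskip

Classes of curves in flag varieties are understood by work of Perrin
\cite{Pe}. Up to a positive multiple, realizable classes were determined by
Huh \cite{Hu} in a product of two projective spaces, and by Huang, Huh,
Micha{\l}ek, Wang and Wang \cite{HHMWW} for surfaces in any product of
projective spaces. The latter paper also shows that the Hodge index theorem
does not suffice for the realizability of integral classes, already in
$(\mP^1)^4$. So Theorem \ref{surface} is special to multiplicity--free classes.
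Coskun and Ross \cite{CR} treated Grassmannians in dimension and codimension at
most three, some small Grassmannians, and $\Gr(2,n)$ up to a multiple.

In products of projective spaces, closures of linear spaces are always
multiplicity--free, and their classes correspond to representable
polymatroids; see \cite{AB}, \cite{Li}, \cite{CCLMZ}. In Grassmannians, where
such closures were studied in \cite{GGK}, they are usually not
multiplicity--free, and condition (b) detects those that are. The passage to a
general tangent space goes back to Ingleton \cite{In} for matroids. In Schubert
calculus it was used by Belkale \cite{Be} and by Purbhoo and Sottile \cite{PS}
to decide whether an intersection number vanishes.

\smallskip

Section 1 characterizes the multiplicity--free subvarieties of any flag
variety by the dimension of their linear span (Theorem \ref{span}). In
Section 2 we combine this with a degeneration to the tangent space to prove
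Theorem \ref{linear}. Theorems \ref{codim} and \ref{surface} are proved in
Sections 3 and 4 by explicit constructions. For the remaining flag varieties
and dimensions, Brion's question stays open. Remark 2 shows that the
degeneration behind Theorem \ref{linear} does not exist in general.

\section{A criterion for multiplicity--freeness}

Let $G$ be semisimple and simply connected, with opposite Borel subgroups $B$
and $B^-$. Let $P\supseteq B$ be a reduced parabolic subgroup, and $x_0$ the
base point of $X=G/P$. Then $X_w=\overline{Bwx_0}$ and
$X^w=\overline{B^-wx_0}$. The class of a subvariety $V$ of dimension $d$ is
$$
[V]=\sum_{\ell(w)=d}c_w(V)\,[X_w],\quad\text{where}\quad
c_w(V)=\int_X[V]\cdot[X^w]\ge 0.
$$
We use Kleiman's theorem \cite{Kl} in the form valid in all characteristics: a
general translate of a subvariety meets a given subvariety properly. We also
use repeatedly that a sum of distinct Schubert classes is not divisible by any
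integer greater than $1$. Thus, if such a sum is the push--forward of the
fundamental class of a complete variety, it is the class of the image.

Put $Z^w=w^{-1}B^-wx_0$. This is a smooth open subset of $w^{-1}X^w$ which
contains $x_0$.

\begin{lemma}\label{tangent}
Let $V\subseteq X$ be a subvariety of dimension $d$.
\begin{enumerate}
\item If $V$ is smooth at $x_0$ and $T_{x_0}X=T_{x_0}V\oplus T_{x_0}Z^w$, then
$c_w(V)>0$.
\item Some translate of $V$ satisfies the assumption of {\rm (1)}
simultaneously for all $w$ such that the integer $c_w(V)$ is nonzero in $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The point $x_0$ is isolated in $V\cap w^{-1}X^w$ and contributes $1$ to the
intersection number. All other contributions are non--negative, because the
tangent bundle of $X$ is globally generated (\cite{Fu} Theorem 12.2).

(2) Let $V^0$ be the smooth locus of $V$. The set
$Y=\{g\in G~\vert~x_0\in gV^0\}$ is irreducible, since $P$ is connected. The
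condition that $gV$ be transverse to $Z^w$ at $x_0$ is open in $Y$. So it is
enough to satisfy it for one $w$ at a time.

The map $G\times Z^w\to X$, $(g,z)\mapsto g^{-1}z$, is smooth with irreducible
fibers. Hence the preimage $I$ of $V^0$ is smooth and irreducible, of dimension
$\dim(G)$. The fiber of $I\to G$ at $g$ is the scheme $gV^0\cap Z^w$. For
general $g$, Kleiman's theorem shows that this scheme is finite and equal to
$gV\cap w^{-1}X^w$, so that its length is $c_w(V)$. Thus $I\to G$ is dominant,
of degree prime to the characteristic. It is therefore generically \'etale,
and some $gV^0$ meets $Z^w$ transversally at a point $z$. Now translate by an
element of $w^{-1}B^-w$ which sends $z$ to $x_0$.
\end{proof}

The next fact is due to Ramanathan \cite{Ra} for Schubert varieties. We recall
why it holds for their unions.

\begin{lemma}\label{equations}
The scheme $X_S$ is cut out in $X$ by the sections of $\cL$ which vanish on it.
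\end{lemma}

\begin{proof}
In positive characteristic, $X\times X$ has a Frobenius splitting compatible
with the diagonal $\Delta$ and with all the $X_w\times X$ (\cite{Ra}; see
\cite{BK} \S 2.3). It is then compatible with $Z=\Delta\cup(X_S\times X)$. So
for $m\ge1$, every section of $\cL\boxtimes\cL^m$ on $Z$ extends to $X\times X$
(\cite{BK} Theorem 1.2.8). The same holds in characteristic zero by
semicontinuity (\cite{BK} \S 1.6).

Let $s\in H^0(X,\cL^{m+1})$ vanish on $X_S$. View it as a section on $\Delta$,
extend it by zero to $Z$, and then to $X\times X$. The extension lies in
$K\otimes H^0(X,\cL^m)$, where $K$ is the space of sections of $\cL$ vanishing
on $X_S$. Restricting to $\Delta$ shows that $s$ lies in the ideal generated
by $K$.
\end{proof}

\begin{theorem}\label{span}
Let $X$ be any flag variety, $S$ a nonempty set of elements of $W^P$ of length
$d$, and $V$ a subvariety of dimension $d$ with $c_w(V)>0$ for all $w\in S$.
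Then $r(V)\ge r(X_S)$. Equality holds if and only if $[V]=[X_S]$.
\end{theorem}

\begin{proof}
For a closed subscheme $Z$, let $K(Z)\subseteq H^0(X,\cL)$ be the space of
sections vanishing on $Z$. Regard $(V,K(V))$ as a point of the product of a
Hilbert scheme and a Grassmannian. The closure of its $B$--orbit contains a
$B$--fixed point $(V_0,K_0)$. We have $K_0\subseteq K(V_0)$, this being a
closed condition.

The $d$--dimensional cycle of $V_0$ has class $[V]$, and its components are
Schubert varieties. So this cycle is $\sum c_w(V)X_w$. In particular
$X_S\subseteq V_0$, whence $K_0\subseteq K(X_S)$. Since
$\dim K_0=\dim K(V)$, the inequality follows. If it is an equality, then
$K(X_S)=K_0\subseteq K(V_0)$. By Lemma \ref{equations}, $V_0$ is then a
subscheme of $X_S$. Thus $V_0=X_S$ and $[V]=[X_S]$.

Conversely, assume that $[V]=[X_S]$. By \cite{Br} Theorem 1, the restriction
$H^0(X,\cL)\to H^0(V,\cL)$ is onto, $\cL$ has no higher cohomology on $V$, and
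$V$ degenerates flatly to a reduced Cohen--Macaulay union of Schubert
varieties. That union is connected, hence equidimensional, hence equal to
$X_S$. Surjectivity and vanishing hold for $X_S$ too, by \cite{Ra}. Therefore
$r(V)=\chi(V,\cL)=\chi(X_S,\cL)=r(X_S)$.
\end{proof}

\section{Proof of Theorem \ref{linear}}

Recall that $X$ is cominuscule when, in each simple factor of $G$, at most one
simple root lies outside the Levi subgroup of $P$, and this root has
coefficient $1$ in the highest root. The unipotent radical of the opposite
parabolic subgroup is then a vector group $\fn$, the direct sum of its root
subgroups. We identify it with its open orbit in $X$, so that $x_0=0$. Each
$Z^w$ is a sum of root subgroups; this is the subspace $\fn^w$ of the
introduction. The sum of the fundamental coweights at the distinguished simple
roots is a one--parameter subgroup of the adjoint group, and it acts on all
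root subgroups of $\fn$ with weight $-1$. Consequently, {\it the homotheties of
$\fn$ extend to automorphisms of $X$}.

\begin{lemma}\label{dilation}
Let $V$ be a subvariety which is smooth at $x_0$, and let
$L=T_{x_0}V\subseteq\fn$. Then $c_w(\oL)\le c_w(V)$ for all $w$.
\end{lemma}

\begin{proof}
Consider the closure in $\mA^1\times X$ of the set of pairs $(t,x)$ with
$t\ne0$ and $t\cdot x\in V$. It is flat over $\mA^1$. Its fiber at $0$ meets
$\fn$ in the tangent cone of $V$ at the origin, which is $L$. Hence
$[V]-[\oL]$ is the class of an effective cycle, and has non--negative Schubert
coefficients.
\end{proof}

We can now prove the theorem. Let $L$ be as in (iii). By Lemma
\ref{tangent}\,(1), we have $c_w(\oL)>0$ for all $w\in S$. Theorem \ref{span}
then gives $[\oL]=[X_S]$. This proves the last assertion, and that (iii)
implies (ii). Clearly (ii) implies (i).

Assume that $[V]=[X_S]$ for a subvariety $V$. By Lemma \ref{tangent}\,(2), we
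may suppose that $V$ is smooth at $x_0$, and that $L=T_{x_0}V$ is complementary
to $\fn^w$ for every $w\in S$. Then $c_w(\oL)\ge1$ for $w\in S$ by Lemma
\ref{tangent}\,(1), while $c_w(\oL)\le c_w(V)$ for all $w$ by Lemma
\ref{dilation}. Thus $[\oL]=[X_S]$, and $r(\oL)=r(X_S)$ by Theorem \ref{span}.
So (i) implies (iii), and Theorem \ref{linear} is proved.

\medskip

For $X=\Gr(a,a+b)$, the space $\fn$ consists of the $a\times b$ matrices, and
$\fn^\lambda$ of those whose entries in the boxes of $\lambda$ vanish. Take for
$\cL$ the Pl\"ucker sheaf. The Pl\"ucker coordinates restrict to $\fn$ as the
minors of all sizes, up to sign. They have distinct weights, and the one
indexed by $\mu$ is nonzero on $X_\lambda$ exactly when $\mu\subseteq\lambda$.
Hence $r(X_S)$ is the number of diagrams contained in some member of $S$. This
turns (iii) into conditions (a) and (b) of the introduction.

\medskip

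\noindent
{\bf Example.} Let $S$ be the set of all hooks with $d$ boxes. Take the
$d\times d$ matrix with first row $(z_1,z_2,\ldots,z_d)$, first column
$(z_1,z_d,z_{d-1},\ldots,z_2)$, and zeros elsewhere. It satisfies (a). Its
nonzero minors are, up to sign, the constant $1$, the $z_i$, and the $z_iz_j$
with $i,j\ge2$. They span a space of dimension $1+d(d+1)/2$, which is the
number of diagrams contained in members of $S$. So $[X_S]$ is realizable. This
class also arises from a cone construction in \cite{CR}.

\medskip

For $I\subseteq\{1,\ldots,n\}$, let $\Pi_I\subseteq(\mP^1)^n$ be the Schubert
variety on which only the coordinates in $I$ vary. Let $\lambda(I)$ be the
diagram obtained from the staircase $(n-1,n-2,\ldots,0)$ by adding a box to
each row indexed by $I$.

\begin{corollary}
For a matroid $M$ on $\{1,\ldots,n\}$, the following are equivalent, where both
sums run over the bases of $M$.
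\begin{enumerate}
\item $M$ is representable over $k$.
\item $\sum_I[\Pi_I]$ is realizable in $(\mP^1)^n$.
\item $\sum_I[X_{\lambda(I)}]$ is realizable in $\Gr(n,2n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
If a linear subspace of $k^n$ represents $M$, its closure in $(\mP^1)^n$ has
the class in (2), by \cite{AB}.

Assume (2), and let $Y$ be a subvariety with that class. Let $F_\bullet$ be the
standard flag of $k^{2n}$, so that $X_\lambda$ consists of the $\Lambda$ with
$\dim(\Lambda\cap F_{\lambda_i+n+1-i})\ge n+1-i$ for all $i$. Identify
$(\mP^1)^n$ with the variety of tuples $(E_1,\ldots,E_n)$ such that
$F_{2n-2i}\subsetneq E_i\subsetneq F_{2n-2i+2}$. Put
$$
\tilde X=\{(E_\bullet,\Lambda)~\vert~\dim(\Lambda\cap E_i)\ge n+1-i
\text{ for all }i\},
$$
with projections $f$ to $(\mP^1)^n$ and $\pi$ to $\Gr(n,2n)$. Then $f$ is a
locally trivial fibration whose fiber is a Schubert variety. Moreover, $\pi$
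maps $f^{-1}(\Pi_I)$ birationally onto $X_{\lambda(I)}$. Indeed, on the open
cell of $X_{\lambda(I)}$ the inverse is given by
$E_i=F_{2n-2i}+(\Lambda\cap F_{2n-2i+2})$. Hence $\pi_*f^*[Y]$ is the class in
(3). Since $f^{-1}(Y)$ is a variety, this class is realizable.

Assume (3), and let $A$ be a matrix satisfying (a) and (b). Its entries in the
staircase are independent. Modulo these, the entries in positions $(i,n+1-i)$
give $n$ vectors in a space whose dimension is the rank of $M$. Those indexed
by $I$ form a basis if $I$ is a basis of $M$, by (a). They do so only in that
case, by Lemma \ref{tangent}\,(1) and the last assertion of Theorem
\ref{linear}.
\end{proof}

For instance, the Fano matroid gives a sum of $28$ Schubert classes in
$\Gr(7,14)$ which is realizable if and only if $k$ has characteristic $2$.

\medskip

\noindent
{\bf Remark 1.} Lemmas \ref{tangent} and \ref{dilation} apply to all
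subvarieties $V$ of a cominuscule flag variety. In characteristic zero, they
yield a linear subspace $L$ such that $0<c_w(\oL)\le c_w(V)$ when $c_w(V)>0$,
and $c_w(\oL)=0$ otherwise. So, among the realizable classes involving a given
set of Schubert classes, those which are minimal coefficientwise all come from
linear subspaces.

\section{Proof of Theorem \ref{codim}}

Let $P_j$ be the minimal parabolic subgroup attached to a node $j$, and
$f_j:G/B\to G/P_j$ the corresponding $\mP^1$--bundle. The operator
$f_j^*f_{j*}$ sends $[X^w]$ to $[X^{ws_j}]$ if $\ell(ws_j)<\ell(w)$, and to $0$
otherwise. So if $V\subset G/B$ has class $\sum_{w\in S}[X^w]$, then
$$
f_j^*f_{j*}[V]=\sum_{i\in N(j)}[X^{s_i}].\leqno(1)
$$
Note also that a subvariety whose class is killed by $f_{j*}$ is a union of
fibers of $f_j$.

If $S\subseteq W^P$, then $N(j)$ is empty whenever $P_j\subseteq P$. In that
case (1) shows that $V$ is the preimage of a subvariety of $G/P$. Conversely,
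taking preimages preserves subvarieties and the classes $[X^w]$. We may
therefore assume that $P=B$.

\smallskip

We first show that the condition is necessary. If $N(j)$ is nonempty, then
$V_j=f_j^{-1}f_j(V)$ is a prime divisor, with class given by (1). If
$l\notin N(j)$, this class is killed by $f_{l*}$, so that $V_j$ contains
$f_l^{-1}f_l(V)$. When $N(l)$ is also nonempty, this forces $V_j=V_l$, and
hence $N(j)=N(l)$.

\smallskip

Now assume the condition. Let $J$ be the set of nodes $j$ with $N(j)$ nonempty,
and partition it into blocks $J_1,\ldots,J_m$ according to the value of $N(j)$.
Since $j\notin N(j)$, the condition says that
$$
N(j)=(J\setminus J_b)\cup R_b\quad\text{for all }j\in J_b,
$$
where $R_b$ is a set of nodes disjoint from $J$. Every $i\in R_b$ is adjacent
to every $j\in J_b$. Indeed, otherwise $s_js_i=s_is_j\in S$, and $i$ would lie
in $J$.

Let $U^-$ be the unipotent radical of $B^-$, identified with the open cell
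$U^-x_0$. Let $u_i(t)$ parametrize the root subgroup of $-\alpha_i$, where
$\alpha_i$ is the simple root at the node $i$. Let $x_i:U^-\to k$ be the
homomorphism with $x_i(u_i(t))=t$ which is trivial on all other root subgroups.
If $i,j$ are adjacent, then $\alpha_i+\alpha_j$ is a root and
$\alpha_i-\alpha_j$ is not, so the corresponding structure constant is $\pm1$.
Dividing $U^-$ by the root subgroups other than those of $-\alpha_i$,
$-\alpha_j$, $-\alpha_i-\alpha_j$ therefore gives the group of unitriangular
$3\times3$ matrices, in any characteristic. Its corner entry is a function
$y_{ij}$ on $U^-$ which vanishes on all the $u_l(t)$ and satisfies
$$
y_{ij}(gh)=y_{ij}(g)+x_i(g)\,x_j(h)+y_{ij}(h).\leqno(2)
$$
The functions $x_i$, together with the $y_{ij}$ for adjacent $i\notin J$ and
$j\in J$, are part of a coordinate system on the affine space $U^-$.

Choose pairwise independent vectors $p_1,q_1,\ldots,p_m,q_m$ in $k^2$, and
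define $F:U^-\to k^2$ by
$$
F=\sum_{b=1}^m\Big(\sum_{j\in J_b}x_j\Big)\,p_b+
\sum_{b=1}^m\Big(\sum_{i\in R_b,\,j\in J_b}y_{ij}\Big)\,q_b.
$$
This map is linear in the above coordinates. It is surjective, since either
$m\ge2$ or $R_1$ is nonempty. Hence the closure $V$ of $F^{-1}(0)$ is a
subvariety of codimension $2$. We compute its intersection number with $X_w$,
where $w=s_is_j$.

The map $(s,t)\mapsto u_i(s)u_j(t)$ is a closed immersion of $\mA^2$ into
$U^-$. Its image lies in the surface $X_w$, and hence equals $X_w\cap U^-$.
Since $U^-B$ is open in $G$ and $B$ preserves $X_w$, Kleiman's theorem applies
to $gX_w$ for general $g\in U^-$. It shows that $V\cap gX_w$ is finite and
contained in $U^-$. The intersection number is thus the length of the finite
scheme in $\mA^2$ where $F(g\,u_i(s)u_j(t))$ vanishes.

Put $v_l=p_b+\sum_{i'\in R_b}x_{i'}(g)\,q_b$ for $l\in J_b$, and $v_l=0$ for
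$l\notin J$. By (2),
$$
F(g\,u_i(s)u_j(t))=F(g)+s\,v_i+t\,v_j+st\,q,
$$
where $q=q_b$ if $j\in J_b$ and $i\in R_b$, and $q=0$ otherwise. There are
three cases.

If $w\notin S$, then $q=0$, and either one of $v_i,v_j$ is zero or they are
equal. The zero set is then empty or infinite, hence empty.

If $i$ and $j$ lie in different blocks, then $q=0$. The vectors $v_i,v_j$ are
independent for $g=1$, hence for general $g$. There is one reduced solution.

If $j\in J_b$ and $i\in R_b$, then $v_i=0$, and $v_j,q_b$ are independent. The
equation determines $t$ and $st$. Moreover $t\ne0$, because $F(g)\notin kq_b$
for general $g$. Again there is one reduced solution.

Thus $[V]=\sum_{w\in S}[X^w]$, which completes the proof.

\section{Proof of Theorem \ref{surface}}

Necessity follows from the Hodge index theorem on a desingularization. For the
converse, we begin with two constructions of surfaces in $G/B$.

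Let $\omega_i$ be the fundamental weights, and put
$a_{ij}=-\langle\alpha_j,\alpha_i^\vee\rangle$ for $i\ne j$. For a positive
root $\beta$, let $G_\beta$ be the associated subgroup of rank one. The
invertible sheaf $\cL_\lambda$ of a weight $\lambda$ has degree
$\langle\lambda,\beta^\vee\rangle$ on the curve $G_\beta x_0\cong\mP^1$.

For a connected set $K$ of nodes, $\sum_{i\in K}\alpha_i^\vee$ is the coroot of
a root $\beta_K$, which has the length of the longest simple root in $K$. If
$\beta=\beta_K$ and $\beta'=\beta_{K'}$ are orthogonal, then $G_\beta$ and
$G_{\beta'}$ commute. To see this, we may assume that $G$ is simple, and must
check that $\beta\pm\beta'$ are not roots. This is clear from their length if
$\beta$ or $\beta'$ is long. Otherwise, both lie in the simply--laced subsystem
spanned by the short simple roots.

\begin{lemma}\label{quadric}
Let $G$ be simple, and let $Z$ be a connected set of nodes such that
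$\sum_{i\ne j}a_{ij}=2$ for all $j\in Z$. Give each component of the complement
of $Z$ a label $1$ or $2$. Let $F_1,F_2$ be the classes of the rulings of
$\mP^1\times\mP^1$. Then there is a morphism $\mP^1\times\mP^1\to G/B$ under
which $\omega_i$ pulls back to $F_1+F_2$ if $i\in Z$, and to $F_a$ if $i$ has
label $a$.
\end{lemma}

\begin{proof}
Let $K_a$ be the union of $Z$ and the nodes with label $a$, and put
$\beta_a=\beta_{K_a}$. Nodes with different labels are not adjacent. So, for an
invariant scalar product,
$$
(\beta_1^\vee,\beta_2^\vee)
=\sum_{j\in Z}\Big(\alpha_j^\vee,\sum_i\alpha_i^\vee\Big)
=\sum_{j\in Z}\frac{(\alpha_j^\vee,\alpha_j^\vee)}{2}
\Big(2-\sum_{i\ne j}a_{ij}\Big).\leqno(3)
$$
This vanishes, so $G_{\beta_1}$ and $G_{\beta_2}$ commute. The map
$(g_1,g_2)\mapsto g_1g_2x_0$ induces the required morphism.
\end{proof}

\begin{lemma}\label{ruled}
Let $\gamma_1,\ldots,\gamma_p$ and $\delta_1,\ldots,\delta_q$ be two families
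of roots of the form $\beta_K$, each consisting of pairwise orthogonal roots.
Assume that no $\gamma_a-\delta_b$ is a root or zero, and that
$m=-\sum_a\langle\delta_b,\gamma_a^\vee\rangle$ is positive and independent of
$b$. Then there is a morphism from the Hirzebruch surface $\mF_m$ to $G/B$ for
which $\cL_\lambda$ has degree $\sum_b\langle\lambda,\delta_b^\vee\rangle$ on
the fibers, and degree $\sum_a\langle\lambda,\gamma_a^\vee\rangle$ on the
negative section.
\end{lemma}

\begin{proof}
Mapping $\SL_2$ diagonally to the commuting groups $G_{\delta_b}$, we obtain an
orbit map $\mP^1\to G/B$, given by $t\mapsto\prod_bu_{-\delta_b}(t)\,x_0$. Map
another copy of $\SL_2$ diagonally to the $G_{\gamma_a}$, and let $B_0$ be its
Borel subgroup sent into $B$. The root subgroups of $\gamma_a$ and $-\delta_b$
commute, since $\gamma_a-\delta_b$ is not a root. So the unipotent radical of
$B_0$ fixes the image of $\mP^1$ pointwise. The diagonal torus of $B_0$ scales
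$t$ with weight $m$. We thus get a morphism $\SL_2\times^{B_0}\mP^1\to G/B$.
Its source is $\mF_m$, with negative section $t=0$, and the degrees are as
stated.
\end{proof}

Now let $S$ satisfy the condition of the theorem. Passing to a Levi subgroup,
we may assume that every simple reflection occurs in an element of $S$. Write
$\lambda\cdot\mu$ for the intersection number of $\cL_\lambda$ and $\cL_\mu$
on $X_S$. Draw an arrow $i\to j$ when $i,j$ are adjacent and $s_is_j\in S$; a
{\it double arrow} is a pair of opposite arrows. Chevalley's formula gives
$$
\omega_j^2=\sum_{i\to j}a_{ij},\qquad
\omega_i\cdot\omega_j=\#\big(S\cap\{s_is_j,s_js_i\}\big)\quad(i\ne j).
$$
In particular $\omega_j^2\le3$, as the Dynkin diagram is of finite type.

Divisor classes generate the rational Chow ring of $G/B$. So it suffices to
find a smooth projective surface $\Sigma$ and a morphism $\Sigma\to G/B$ such
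that the pull--backs of the $\omega_i$ have these intersection numbers. The
morphism may be constructed separately for each simple factor of $G$.

We regard the $\omega_i$ as vectors modulo the kernel of the form; they are
nonzero. By assumption, any two nonzero vectors $x,y$ of non--negative square
satisfy
$$
(x\cdot y)^2\ge x^2\,y^2,\ \text{ with equality only if $x,y$ are
proportional.}\leqno(4)
$$
Call a node $i$ {\it small} if $\omega_i^2=0$, and {\it big} otherwise. No
arrow ends at a small node $i$, so all the products $\omega_i\cdot\omega_j$ are
$0$ or $1$. Together with (4), this has the following consequences.

\begin{enumerate}
\item[(A)] The distinct values $F_1,\ldots,F_n$ of $\omega_i$ at small nodes
satisfy $F_a\cdot F_b=1$ for $a\ne b$. Adjacent small nodes have the same
value.
\item[(B)] If $j$ is big, then $F_a\cdot\omega_j=1$ for all $a$, so every small
neighbor of $j$ points to $j$. Applying (4) to $\omega_j$ and $\sum F_a$ gives
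$n\le2$ if $\omega_j^2=2$, and $n\le1$ if $\omega_j^2=3$.
\item[(C)] If two big nodes $i\ne j$ are not joined by a double arrow, then
$\omega_i=\omega_j$ and $\omega_i^2=1$.
\end{enumerate}

In each case below, the $F_a$ will be the fiber classes of morphisms
$\Sigma\to\mP^1$. This takes care of the simple factors whose set $K$ of nodes
contains no big node: compose the relevant morphism with
$\mP^1\cong G_{\beta_K}x_0$. So we only discuss the other factors.

\smallskip

\noindent
{\it Case 1: there is no double arrow, and all big nodes have square $1$.}
By (C), the big nodes share one value $H$. Let $\Sigma$ be the blow--up of
$\mP^2$ at $n$ distinct points, with $H$ the class of a line and $F_a=H-E_a$,
where the $E_a$ are the exceptional curves.

Consider a simple factor with a big node, and collapse each connected component
of its set of small nodes to a vertex. In the resulting tree, each edge carries
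exactly one arrow. Each big node $j$ receives exactly one arrow $i\to j$, for
which $a_{ij}=1$, and the other vertices receive none. Counting vertices and
edges shows that the small nodes form a single connected set $K$, with value
$F_a$ say. All arrows point away from $K$.

Let $K_1,\ldots,K_q$ be the components of the complement of $K$, and put
$\gamma=\beta_K$, $\delta_b=\beta_{K_b}$. Root lengths do not increase along
the arrows. So if $i\to j$ is the arrow from $K$ to $K_b$, then $\delta_b$ has
the length of $\alpha_j$, and
$\langle\delta_b,\gamma^\vee\rangle=-a_{ij}=-1$. Also $\gamma-\delta_b$ is not
a root, having coefficients of both signs. Lemma \ref{ruled} gives a morphism
from $\mF_1$ under which big nodes pull back to the class of a line, and small
nodes to the class of a fiber. We compose it with the contraction
$\Sigma\to\mF_1$ of the exceptional curves other than $E_a$.

\smallskip

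\noindent
{\it Case 2: there is no double arrow, and some $\omega_j^2\ge2$.}
Then $j$ is the only big node, by (C), and $\omega_j^2=\sum_{i\ne j}a_{ij}$, by
(B). If $\omega_j^2=2$, then $n\le2$, and we apply Lemma \ref{quadric} with
$Z=\{j\}$. If $\omega_j^2=3$, then $n=1$, and we take $\Sigma=\mF_3$. Here we
apply Lemma \ref{ruled} with $\delta_1=\alpha_j$, the $\gamma_a$ being attached
to the components obtained by deleting $j$ from the diagram of its factor.

\smallskip

From now on there is a double arrow. If it joins $i$ and $j$, then any other
big node is joined to $i$ or to $j$ by a double arrow. Otherwise (C) would give
$\omega_i\cdot\omega_j=1$. Hence the big nodes and the double arrows form a
star, with a center $j$ and a set $T$ of leaves. If $T$ has at least two
elements, they share a value of square $1$, by (C). If $T=\{i\}$, we may assume
that $\omega_i^2\le\omega_j^2$. Then, by (4), either $\omega_i^2=1$, or
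$\omega_i=\omega_j$ has square $2$.

\smallskip

\noindent
{\it Case 3: $T=\{i\}$ and $\omega_i=\omega_j$ has square $2$.}
Every neighbor of $i$ or $j$ points to it, and $n\le2$. We apply Lemma
\ref{quadric} with $Z=\{i,j\}$.

\smallskip

\noindent
{\it Case 4: the nodes of $T$ share a value $H$ with $H^2=1$.}
Then $H\cdot\omega_j=2$. By (B), each $i\in T$ has $j$ as its only neighbor,
and $a_{ji}=1$. Put $m=\omega_j^2=\sum_{i\ne j}a_{ij}$.

If $m=1$, the factor containing $j$ is $\SL_3$. Applying (4) to $H+\omega_j$
and $\sum F_a$ gives $4n^2\ge6n(n-1)$, that is, $n\le3$. Choose nonzero scalars
with $c_1+c_2+c_3=0$. The graph $\Sigma$ of the Cremona map
$(z_1:z_2:z_3)\mapsto(c_1/z_1:c_2/z_2:c_3/z_3)$ lies in the incidence variety
$\SL_3/B\subset\mP^2\times\mP^2$. It is the blow--up of $\mP^2$ at three
points. The two fundamental weights restrict to $H$ and $2H-E_1-E_2-E_3$, and
we take $F_a=H-E_a$.

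If $m=2$, then $n\le2$. Let $\Sigma$ be the blow--up of $\mP^1\times\mP^1$ at a
point, with exceptional curve $E$, and put $H=F_1+F_2-E$. Apply Lemma
\ref{quadric} with $Z=\{j\}$, giving the nodes of $T$ the label $1$. This
yields a morphism from $\Sigma$ with the required pull--backs, except that
$\omega_i$ pulls back to $F_1$ for $i\in T$. We correct these nodes one at a
time. The morphisms having the same composition with $f_i$ correspond to the
invertible quotients of a sheaf $\cE$ of rank $2$ on $\Sigma$, the quotient
being the pull--back of $\cL_{\omega_i}$. Since
$\omega_i-\alpha_i=\omega_j-\omega_i$, there is an exact sequence
$$
0\to\cO(F_2)\to\cE\to\cO(F_1)\to0.
$$
It splits, because $H^1(\Sigma,\cO(F_2-F_1))=0$. The classes $H-F_1=F_2-E$ and
$H-F_2=F_1-E$ are represented by disjoint curves, which define a surjection
$\cE\to\cO(H)$. For the corresponding morphism, $\omega_i$ pulls back to $H$,
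and the other pull--backs are unchanged.

If $m=3$, then $n\le1$ and $\alpha_j$ is a long root. Let $\delta$ be the root
attached to $T\cup\{j\}$, and $\gamma$ the root attached to the complement of
$T$ in the diagram of the factor. Both are long. The computation (3), with
$Z=\{j\}$, gives $\langle\delta,\gamma^\vee\rangle=-1$. Hence $\gamma-\delta$
is too long to be a root. Lemma \ref{ruled} gives a morphism from
$\Sigma=\mF_1$. If $E$ is the negative section and $H$ the class of a line, the
nodes of $T$ pull back to $H$, the node $j$ to $2H-E$, and the small nodes to
$H-E$. These classes have the required intersection numbers, and Theorem
\ref{surface} is proved.

\medskip

\noindent
{\bf Remark 2.} By Theorem \ref{linear}, every realizable multiplicity--free
class in a cominuscule flag variety is the class of an orbit closure of a
unipotent subgroup of $G$. This fails for other flag varieties. Let
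$G=\SL_3\times(\SL_2)^3$, and let $S$ consist of all elements of length $2$.
Then $[X_S]$ is realizable, by Case 4 with $m=1$ and $n=3$.

Let $V$ be any surface with this class. The morphism $V\to\mP^2$ given by
$\omega_1$ is birational. The three maps to $\mP^1$ correspond to the pencils
of lines through three distinct points of $\mP^2$. On a desingularization of
$V$, the Hodge index theorem shows that $F_1+F_2+F_3$ is numerically equivalent
to $\omega_1+\omega_2$. If the three points were on a line, its strict
transform would have degree $0$ for the first class, and positive degree for
the second. So they are not collinear. A unipotent subgroup of $G$ preserving
$V$ fixes these points. It therefore acts trivially on $\mP^2$, and hence
on $V$.

\end{document}
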